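\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcounter{para}[section]
\renewcommand{\thepara}{\thesection.\arabic{para}}
\newcommand{\para}[1]{\par\bigskip\refstepcounter{para}\textbf{\thepara.\quad #1}\ }
\newcommand{\pf}{\par\medskip\textbf{Proof.}\ }
\numberwithin{equation}{section}

\title{MINIMAL FANO FOURFOLDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

This paper solves the classification problem for minimal Fano varieties in
dimension four. The answer is:
\emph{a smooth complex Fano fourfold whose middle cohomology has rank one is
the projective space.}

Minimal Fanos, those with the cohomology of a projective space, are the first
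class that Golyshev proposes to classify in \cite{Go}, and dimension four is
the first that he leaves open. Since the work of Wilson \cite{Wi} in 1986 the
obstacle has been one hypothetical variety, of index $1$ and degree $225$. We
prove that it does not exist.

In section 1 we state the theorem, review earlier work, and recover the
invariants of Wilson's fourfold. In section 2 we collect facts about rational
curves of least degree through a general point. That degree is $2$, $3$ or $4$.

Degrees $3$ and $4$ are excluded in section 3 by counting sections of multiples
of the anticanonical class.

The remaining case is that of conics. In section 4 we compare the canonical
class of their moduli space with the virtual one and deduce that this threefold
is uniruled. In section 5 we regard its rational curves as rational surfaces in
the fourfold, count their deformations, and reach a contradiction.

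Section 6 gives the consequences, and section 7 says what remains open. In
particular, we do not prove the mirror symmetry conjecture of \cite{Go}, and we
do not classify all Fano fourfolds of Picard rank one.

\section{Minimal Fanos and Wilson's alternative.}

\para{The problem.}
The Fano threefolds with the Betti numbers of $\PP^3$ are, by Iskovskikh's
classification, $\PP^3$, the quadric, $V_5$ and $V_{22}$. In dimension four,
Wilson \cite{Wi} and Yeung \cite{Ye} showed that a projective manifold with the
Betti numbers of $\PP^4$ has either the Chern numbers of $\PP^4$, or
\[
(c_1^4,\ c_1^2c_2,\ c_2^2,\ c_1c_3,\ c_4)=(225,\ 150,\ 100,\ 50,\ 5).
\]
Galkin, Katzarkov, Mellit and Shinder \cite{GKMS} call manifolds of the second
kind \emph{Wilson's fourfolds} and record their existence as an open question.
They prove that such a manifold has no full exceptional collection. We need no
assumption on the derived category, and none on $b_3$.

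\para{Theorem.}\label{main}
\emph{Let $X$ be a smooth complex Fano fourfold with $b_4(X)=1$. Then
$X\simeq\PP^4$.}

\medskip
We put $H=-K_X$, measure degrees with respect to $H$, and take integral
cohomology modulo torsion. The next statement is essentially Wilson's. We
include a proof because we allow $b_3\neq0$.

\para{Proposition.}\label{numbers}
\emph{Let $X\not\simeq\PP^4$ be a smooth Fano fourfold with $b_4=1$. Then
$\mathrm{Pic}\,X=\Z H$, and there are integral classes $g\in H^4(X,\Z)$ and
$\ell\in H^6(X,\Z)$ such that}
\begin{equation}\label{W}
H^2=15g,\qquad H^3=225\ell,\qquad H^4=225,\qquad
\ch_2(X)=-\tfrac16H^2,\qquad h^0(H)=51.
\end{equation}

\pf By hard Lefschetz, $b_2=1$. The lattice $H^4(X,\Z)$ is unimodular and
positive, so it has a generator $g$ with $g^2=1$. Write $c_1^2=ag$ with $a>0$,
and $c_2=bg$. Put $Q=3b^2+4ab-a^2$ and $R=c_1c_3-c_4$. The Todd genus and the
signature both equal $1$, which gives
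\[
Q+R=720,\qquad Q-14R=45.
\]
Thus $R=45$ and $Q=675$, that is, $(3b+2a)^2=7a^2+2025$. Since $7$ is not a
square modulo $5$, the number $a$ is divisible by $5$.

Hwang \cite{Hw2} proved that a Fano fourfold of Picard rank one other than
$\PP^4$ has $c_1^4<625$. For $a=5,10,15,20$ the values of $7a^2+2025$ are
$2200,2725,3600,4825$. So $a=15$, and $b$ is $10$ or $-30$. On a Fano fourfold
$c_1^2c_2\ge0$ (see \cite{Ou}), hence $b=10$ and $\ch_2=-\frac52g$.

As $15$ is squarefree, $H$ generates $H^2(X,\Z)=\mathrm{Pic}\,X$. Poincar\'e
duality provides $\ell$. Finally, Riemann--Roch and Kodaira vanishing give
\begin{equation}\label{RR}
h^0(kH)=1+\frac{225\,k^2(k+1)^2+150\,k(k+1)}{24}\qquad(k\ge0).
\end{equation}
\qed

\medskip
\emph{Until the end of section 5, $X$ is a fourfold as in Proposition
\ref{numbers}.} We shall derive a contradiction.

\section{Minimal rational curves and anticanonical sections.}

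\para{Minimal curves.}\label{facts}
Fix a very general point $x\in X$. Every rational curve through $x$ is free.
Let $e$ be the least degree of such a curve, and fix an irreducible dominating
family $\KK$ of rational curves of degree $e$, that is, a component of the space
of these curves. We use the following known facts; (a) and (b) are
summarized in \cite[\S2 and (1.2)]{AC}.

\smallskip
(a) One has $2\le e\le5$, and $e=5$ only for $\PP^4$ \cite{CMSB}. On the
normalization of a general member of $\KK$, the bundle $T_X$ splits as
$\OO(2)\oplus\OO(1)^{e-2}\oplus\OO^{5-e}$ \cite[IV.2.9]{Ko}.

\smallskip
(b) Let $\KK_x$ be a component of the normalized space of members of $\KK$
through $x$. It is smooth and projective of dimension $e-2$. Its universal
family is a $\PP^1$-bundle $\pi\colon U_x\to\KK_x$ with a map
$u\colon U_x\to X$ that contracts a section $\sigma$ to $x$. All members are
immersed at $x$, and the tangent direction defines a finite map
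$\tau\colon\KK_x\to\PP(T_xX)=\PP^3$ \cite{Ke}, birational onto its image
\cite{HM2}. With $\psi=\tau^*\OO(1)$ one has
\[
u^*H\equiv e(\sigma+\pi^*\psi),\qquad \sigma^2=-\sigma\cdot\pi^*\psi,\qquad
c_1(\KK_x)=\pi_*u^*\ch_2(X)+\tfrac{e-2}{2}\,\psi .
\]
In particular, if $\delta$ denotes the degree of $\tau(\KK_x)$, then
\begin{equation}\label{deg}
(u^*H)^{e-1}=e^{e-1}\delta .
\end{equation}

(c) Let $\CC\subset\PP^3$ be the union of the images $\tau(\KK_x)$ over all
components. Suppose that $\CC$ spans $\PP(W)$ with $W\ne T_xX$. Then the tangent
lines to $\CC$ do not span $\Lambda^2W$. The reason is that these lines are
killed by the Frobenius bracket of the distribution $W$, which is not integrable
when the Picard rank is one (\cite{HM1}, \cite[\S2]{Hw1}).

\medskip
The next estimate is a form of the differentiation argument of \cite{EKL}.
Its use along minimal curves to bound the degree of a fourfold goes back to
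\cite{Hw2}.

\para{Lemma.}\label{mult}
\emph{Let $v\colon\PP^1\to X$ be free of degree $e$, and let $j$ distinct points
of $\PP^1$ map to $x$. Suppose that a non-zero section $s$ of $kH$ has order
$\mu$ at $x$ and order $a$ along $v(\PP^1)$. Then $j(\mu-a)\le ke$.}

\pf The derivatives of $s$ of order less than $a$ vanish on the curve. So those
of order $a$ define a non-zero section of
$\Sym^a(v^*\Omega_X)\otimes v^*\OO(kH)$. It vanishes to order at least $\mu-a$ at
each of the $j$ points. Since $v$ is free, this bundle is a sum of line bundles
of degree at most $ke$. \qed

\para{Leading forms.}\label{leading}
Let $L(k,\mu)\subset\Sym^\mu T_x^\vee X$ be the space of degree $\mu$ Taylor
terms of those sections of $kH$ that have order at least $\mu$ at $x$. Then
\[
h^0(kH)=\sum_\mu\dim L(k,\mu).
\]
If a function has order at least $a$ along a smooth branch through $x$, its
leading form has multiplicity at least $a$ at the tangent direction. By Lemma
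\ref{mult}, every form in $L(k,\mu)$ therefore has multiplicity at least
$\mu-ke$ along $\CC$.

Polynomials of degree at most $3$ in four variables form a space of dimension
$35$. Hence \eqref{W} implies
\begin{equation}\label{sixteen}
\sum_{\mu\ge4}\dim L(1,\mu)\ge16 .
\end{equation}

\section{Cubics and quartics.}

\para{Proposition.}\label{three} \emph{$e\neq3$.}

\pf Assume $e=3$, so that $\CC$ is a curve. Let $\delta$ be the degree of one of
its components. By \eqref{deg} we have $9\delta=15\deg u^*g$, so $5\mid\delta$.
By \ref{facts}(b), the canonical class of the smooth curve $\KK_x$ has degree
$\frac96\delta-\frac12\delta=\delta$, so $\delta$ is even. Thus \emph{every
component of $\CC$ has degree at least $10$.}

The tangent lines to a plane curve that is not a line span the dual plane. So,
by \ref{facts}(c), the curve $\CC$ does not lie in a plane. Let $P$ be a non-zero
form in $L(1,3+j)$ with $j\ge1$. It has multiplicity at least $j$ along $\CC$.

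\medskip
\textbf{Case 1: some component $\CC_0$ lies on no quadric.}
Let the irreducible factors of $P$, repeated as necessary, have degrees $s_i$ and
multiplicities $t_i$ along $\CC_0$. Then $s_i\ge t_i$ and $\sum(s_i-t_i)\le3$.
A general plane section of the $i$-th factor is an irreducible curve with at
least $10$ points of multiplicity $t_i$. The genus formula gives
\[
10\,t_i(t_i-1)\le(s_i-1)(s_i-2)\le(t_i+2)(t_i+1),
\]
so $t_i\le1$. If $t_i=1$ then $s_i\ge3$, so at most one factor contains $\CC_0$.
Hence $j=1$.

A general plane section of $\CC_0$ consists of at least $10$ points, no three of
them collinear. For $i\le4$ they impose at least $2i+1$ conditions on forms of
degree $i$. By Castelnuovo's argument, $\CC_0$ imposes at least $1+3+5+7+9=25$
conditions on quartics. So the sum in \eqref{sixteen} is at most $35-25=10$.

\medskip
\textbf{Case 2: every component lies on a quadric.}
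Either some component lies on an irreducible quadric, or two components lie in
two different planes. In both cases there is a reduced quadric $Q$ such that
each irreducible factor $Q'$ of $Q$ vanishes, with multiplicity one, on a
component of $\CC$. Write $P=(Q')^iP'$ with $Q'\nmid P'$. If $i<j$, B\'ezout's
theorem for $Q'$ and $P'$ gives
\[
10(j-i)\le 2(3+j-i),
\]
which is false. So $Q^j$ divides $P$, and the quotient has degree $3-j$. The sum
in \eqref{sixteen} is at most $10+4+1=15$.

\medskip
Both cases contradict \eqref{sixteen}. \qed

\para{Proposition.}\label{four} \emph{$e\neq4$.}

\pf Assume $e=4$ and fix a component $\KK_x$. Its curves sweep out a prime
divisor $D\in|mH|$. Let $d$ be the degree of $U_x\to D$, and let $\nu$ be the
multiplicity of $D$ at $x$. By \eqref{deg},
\[
225\,md=64\,\delta .
\]
The projectivized tangent cone of $D$ contains $\tau(\KK_x)$, so $\nu\ge\delta$.
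The equation of $D$ has order $1$ along a general member of $\KK_x$, so Lemma
\ref{mult} gives $\nu\le4m+1$. Hence $225d/64\le5$, and we obtain
\begin{equation}\label{m}
d=1,\qquad 64\mid m,\qquad \delta<4m,\qquad \nu\le4m+1 .
\end{equation}

\textbf{Case 1: no member of $\KK_x$ has two branches at $x$.}
Let $Y$ be the blow-up of $x$, with exceptional divisor $E\simeq\PP^3$. The
scheme $u^{-1}(x)$ is $\sigma$, because all members are immersed at $x$. So $u$
lifts to a birational morphism onto the strict transform $\widetilde D$, under
which $E$ pulls back to $\sigma$. It follows that $\nu=\delta$. For the strict
transform $\widetilde C$ of a general member we get
\[
(H-4E)\cdot\widetilde C=0,\qquad E\cdot\widetilde C=1,\qquad
\widetilde D\cdot\widetilde C=4m-\delta>0 .
\]
The curves $\widetilde C$ sweep out $\widetilde D$, so every other prime divisor
meets them non-negatively. Consequently \emph{no member of any system
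$|j(H-4E)|$ contains $E$ or $\widetilde D$.}

Put $V=H^0(Y,H-4E)$, and let $Z\subset\PP(V^\vee)$ be the closure of the image
of $Y$. By the last statement, the map $Y\dashrightarrow Z$ is defined at the
generic points of $E$ and $\widetilde D$, and each of these divisors dominates
$Z$. The curves $\widetilde C$ are contracted, so $\dim Z\le2$. A general plane
in $E$ therefore dominates $Z$ as well. Thus $V$ embeds into the space of
quartics on a plane, which has dimension $15$. But $\dim V\ge16$ by
\eqref{sixteen}.

\medskip
\textbf{Case 2: some member $C_0$ has two branches at $x$.}
The branches are smooth, so they lie on a smooth surface germ. In suitable
analytic coordinates their union is
\[
q(z_1,z_2)=z_3=z_4=0,
\]
where the leading form $q_0$ of $q$ has degree $2$.

Let $2k<\mu\le4k$ and put $a=\mu-2k$. By Lemma \ref{mult}, a section of $kH$ of
order $\mu$ at $x$ has order at least $a$ along $C_0$. Its coefficient at
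$z_3^iz_4^j$ is then divisible by $q^{a-i-j}$ whenever $i+j<a$. The
corresponding coefficient of the leading form is a binary form of degree
$\mu-i-j$ divisible by $q_0^{a-i-j}$. As $2a\le\mu$, this imposes $2(a-i-j)$
independent conditions. Summing over $i$ and $j$,
\begin{equation}\label{node}
\dim L(k,\mu)\le\binom{\mu+3}{3}-2\binom{\mu-2k+2}{3}\qquad(2k<\mu\le4k).
\end{equation}
Hence
\[
\sum_{\mu\le4k}\dim L(k,\mu)\le\binom{4k+4}{4}-2\binom{2k+3}{4}
=\frac{224}{24}\,k^4+O(k^3).
\]

A section with $\mu>4k$ vanishes on all members of $\KK_x$, hence on $D$.
Division by the equation of $D$ replaces $k$ by $k-m$ and adds $4m-\nu$ to
$\mu-4k$. If $\nu\le4m$ the division could be repeated forever, so there are no
such sections. If $\nu=4m+1$, we may divide $j$ times when $\mu=4k+j$, and get
\[
\dim L(k,4k+j)\le\dim L\bigl(k-jm,\,4(k-jm)\bigr).
\]
By \eqref{node}, $\dim L(k',4k')\le8k'^3+O(k'^2+1)$. So in either case
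\[
\sum_{\mu>4k}\dim L(k,\mu)\le\frac{2}{m}\,k^4+O(k^3).
\]
Comparing with \eqref{RR} we find $225\le224+48/m$. This is impossible, since
$m\ge64$ by \eqref{m}. \qed

\section{Conics: the virtual canonical class.}

From now on $e=2$. The idea of using $\ch_2$ to find rational curves on a space
of rational curves is due to de Jong and Starr \cite{dJS2}, who assume $\ch_2$
non-negative. Here it is negative, but not enough to change the sign of the
virtual canonical class.

\para{The threefold of conics.}\label{F}
Call a member of $\KK$ \emph{good} if its normalization is an immersion with
trivial normal bundle. A general member is good, by \ref{facts}(a). Let $F_0$ be
the closure of $\KK$ in the Chow variety; it is a projective threefold. Choose a
resolution $F\to F_0$ and a smooth projective model of the universal family,
\[
\pi\colon U\to F,\qquad u\colon U\to X .
\]
There is a dense open set $F^\circ\subset F$, mapping injectively to $F_0$, that
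consists of good conics. Over it $\pi$ is a $\PP^1$-bundle and $u$ is \'etale.
Put
\[
\gamma=\pi_*u^*g\in H^2(F,\Z).
\]
The class $15\gamma=\pi_*u^*H^2$ is a positive rational multiple of the pullback
of the hyperplane class of the Chow variety. So $\gamma$ is the class of a nef
and big divisor, and a positive multiple of it is the class of a base point free
system.

For a subvariety $B\subset F$ of dimension $j\ge1$ that meets $F^\circ$, let
$U_B$ be the closure of $\pi^{-1}(B\cap F^\circ)$. Omitting pullbacks from the
notation, we have
\begin{equation}\label{chow}
H^2\gamma^{j-1}\cdot U_B=15\,\gamma^j\cdot B,\qquad
H\gamma^{j}\cdot U_B=2\,\gamma^j\cdot B .
\end{equation}

\medskip
The moduli space of conics may be singular, and may have other components of
excess dimension. The next lemma shows that this can only lower the canonical
class. It is a version of the classical comparison between the Jacobian and the
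different; cf.\ \cite{LS}.

\para{Lemma.}\label{diff}
\emph{Let $\mathfrak M$ be a complex Deligne--Mumford stack with a perfect
obstruction theory of rank $n$ and determinant $K^\vir$. Let $\mathfrak F$ be the
normalization of a component along which $\mathfrak M$ is generically smooth of
dimension $n$. Then $K^\vir|_{\mathfrak F}-K_{\mathfrak F}$ is the class of an
effective divisor.}

\pf The two line bundles are canonically identified at the generic point. We
must show that a local generator of $K^\vir$, viewed as a rational $n$-form, does
not vanish along any prime divisor $\mathfrak P\subset\mathfrak F$.

\'Etale locally, the obstruction theory gives equations $f_1=\dots=f_m=0$ for
$\mathfrak M$ in an open subset of $\A^{n+m}$. Choose linear coordinates
$(z_1,\dots,z_n,y_1,\dots,y_m)$ such that $z$ is finite on the closure of our
component. The generator is then
\[
\frac{dz_1\wedge\dots\wedge dz_n}{J},\qquad J=\det(\partial f_i/\partial y_j).
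\]
Let $r$ be the ramification index of $z$ along $\mathfrak P$. The numerator has
order $r-1$, so we must show that $J$ has order at least $r-1$.

Complete at $\mathfrak P$ and pass to an algebraically closed residue field
$\Bbbk$. We get $z_i\in\Bbbk[[t^r]]$ and $y_j=y_j(t)\in\Bbbk[[t]]$, and the $y_j$
generate $\Bbbk((t))$ over $\Bbbk((t^r))$. Thus, for each $r$-th root of unity
$\zeta\ne1$, the vector $y(\zeta t)$ is a solution of $f(z,y)=0$ different from
$y(t)$. Write
\[
f(z,y)-f(z,y')=M(z,y,y')\,(y-y')
\]
with a polynomial matrix $M$, and put
$G(t,t')=\det M\bigl(z(t),y(t),y(t')\bigr)$. Then $G(t,\zeta t)=0$ for all
$\zeta\neq1$. So $\prod_{\zeta\ne1}(t'-\zeta t)$ divides $G$, and $J=G(t,t)$ has
order at least $r-1$. \qed

\para{Proposition.}\label{uniruled} \emph{The threefold $F$ is uniruled.}

\pf Apply the lemma to the stack of unpointed genus $0$ stable maps of degree
$2$, and to the component that contains the good conics. The virtual dimension
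is $3$. The coarse space $F_1$ of $\mathfrak F$ is a normal projective threefold
birational to $F$.

Consider a family $S\to\Gamma$ of such stable maps over a smooth projective
curve, with smooth general fibre. Let $\omega$ be its relative dualizing class,
and let $\Delta=-\omega^2\ge0$ be the number of nodes of fibres, counted with
multiplicity. Grothendieck--Riemann--Roch gives (see \cite{dJS1})
\[
-K^\vir\cdot\Gamma=\ch_2(X)\cdot S-\tfrac12H\cdot\omega+2\Delta .
\]
The first two terms are the degree of the derived direct image of $T_X$. The last
is the degree of the tangent complex of the stack of prestable curves.

Each fibre is either smooth of degree $2$, or the union of two components of
degree $1$. So $H+\omega$ has degree zero on all components of fibres, whence
$(H+\omega)^2=0$ and $-2H\cdot\omega=H^2\cdot S-\Delta$. Using \eqref{W},
\[
-K^\vir\cdot\Gamma=\tfrac1{12}\,H^2\cdot S+\tfrac74\,\Delta .
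\]
This is positive when the conics sweep out a surface.

A general complete intersection curve in $F_1$ lies in the smooth locus, and a
finite cover of it maps to $\mathfrak F$. The class $K_{\mathfrak F}$ is the
pullback of $K_{F_1}$ plus an effective ramification divisor. By Lemma
\ref{diff}, $K_{F_1}$ has negative degree on the curve. By Miyaoka and Mori
\cite{MM}, there is then a rational curve through each of its points. So $F_1$ is
uniruled. \qed

\section{Conics: rational surfaces. End of the proof.}

\para{Proposition.}\label{surfaces}
\emph{Let $\Gamma\subset F_0$ be a rational curve that meets $F^\circ$, and let
$w$ be the degree of $\gamma$ on its strict transform. There is an integer
$\Delta\ge0$ with $\Delta\equiv w \pmod 4$ such that $\Gamma$ moves in a family
of rational curves on $F_0$ of dimension at least $(5w+7\Delta)/4$.}

\pf The conics parametrized by $\Gamma$ form a smooth projective rational
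surface $S$, with a fibration over the normalization $\PP^1$ of $\Gamma$ and a map
$v\colon S\to X$. We may assume that $v$ contracts no $(-1)$-curve lying in a
fibre. Let $f$ be the class of a fibre.

A component of a reducible fibre has $K_S$-degree at least $-1$, with equality
only for a $(-1)$-curve. So $K_S+H$ is non-negative on all components of fibres.
As $(K_S+H)\cdot f=0$, it is zero on all of them. The fibration has a section,
and therefore
\begin{equation}\label{adj}
K_S+H\equiv bf,\qquad b\in\Z .
\end{equation}
Put $\Delta=8-K_S^2\ge0$. By \eqref{chow} and \eqref{adj},
\[
15w=H^2\cdot S=K_S^2+4b,\qquad -K_S\cdot H=K_S^2+2b .
\]
The first equality gives $\Delta\equiv w\pmod4$. By Riemann--Roch,
\[
\chi(v^*T_X)=4-\tfrac52w+\tfrac12(K_S^2+2b),\qquad \chi(T_S)=2K_S^2-10,
\]
and substitution yields
\[
\chi(v^*T_X)-\chi(T_S)=\frac{5w+7\Delta}{4}.
\]

Since $S$ is rational, $H^2(T_S)=0$. Also $H^2(v^*T_X)=0$, because
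$v^*\Omega_X\otimes K_S$ has only negative summands on a general fibre. The stack
of deformations of $S$ is therefore smooth of dimension $-\chi(T_S)$. By the
dimension estimate for relative Hom schemes \cite[I.2.17]{Ko}, the stack of
deformations of the pair $(S,v)$ has dimension at least
$\chi(v^*T_X)-\chi(T_S)$.

Let $(S',v')$ be a small deformation. The pencil $|f|$ deforms, since
$H^2(\OO_S)=H^1(\OO_S(f))=0$, and \eqref{adj} remains true. A general fibre of
$S'$ is a deformation of a good conic, so it belongs to $\KK$. We obtain a map
$\PP^1\to F_0$. It is a small deformation of the normalization of $\Gamma$, hence
birational onto a curve $\Gamma'$.

The map $S'\to\PP^1\times X$ is birational onto the universal cycle over the
normalization of $\Gamma'$. By \eqref{adj}, it contracts only curves of
$K_{S'}$-degree zero. So $S'$ is the minimal resolution of the normalization of
that cycle, and $\Gamma'$ determines $(S',v')$ up to isomorphism. The curves
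$\Gamma'$ therefore form a family whose dimension is at least that of the stack
of pairs. \qed

\para{Corollary.}\label{lines}
\emph{The threefold $F$ is covered by a family of rational curves $\Gamma$ of
dimension at least $3$, with $\gamma\cdot\Gamma=1$ and $-K_F\cdot\Gamma\ge3$.}

\pf By Proposition \ref{uniruled}, the space of rational curves on $F_0$ has a
dominating component. Choose one of least degree $w$. Its members through a very
general point cannot degenerate. By bend and break, only finitely many of them
pass through any given second point. So they form a family of dimension at most
$2$, and the component has dimension at most $4$.

Apply Proposition \ref{surfaces} to a general member. We get
\[
5w+7\Delta\le16,\qquad w\ge1,\qquad \Delta\ge0,\qquad \Delta\equiv w\pmod 4 .
\]
The only solution is $w=\Delta=1$, and then the dimension is at least $3$. The
strict transform in $F$ of a general member is free, and a free curve on a
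threefold moves in a family of dimension exactly $-K_F\cdot\Gamma$. \qed

\medskip
A polarized threefold with so many lines should be close to $\PP^3$, a quadric or
a scroll; cf.\ \cite{Fu}. It should then contain surfaces of degree at most $2$.
The divisibility of $H^3$ forbids this.

\para{Proposition.}\label{big}
\emph{Every irreducible surface $B\subset F$ that meets $F^\circ$ has
$\gamma^2\cdot B\ge3$. Moreover $\gamma^3\ge3$.}

\pf Put $\beta=\gamma^2\cdot B>0$, and let $G$ be a resolution of $U_B$. We claim
that
\begin{equation}\label{hodge}
0<H^3\cdot G<\tfrac{225}{2}\,\beta .
\end{equation}
The first inequality holds because $u$ is \'etale over $F^\circ$.

The divisors of $G$ contracted by $u$ have images whose union $W$ has dimension
at most $1$. Since $u$ is \'etale over $F^\circ$, a general fibre $f$ of $G\to B$
misses $u^{-1}(W)$. So the preimage in $G$ of the conic $C=u(f)$ contains no
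divisor. For large $q$, let $\Sigma\subset G$ be the pullback of a general member
of $|qH|$ containing $C$. By Bertini's theorem $\Sigma$ is reduced and
irreducible, and it contains $f$. By \eqref{chow}, on a resolution of $\Sigma$
we have
\[
H^2=q\,H^3\cdot G,\qquad H\cdot\gamma=15q\beta,\qquad \gamma^2=2q\beta .
\]
The classes $H$ and $\gamma$ are not proportional there, since $\gamma\cdot f=0$
and $H\cdot f=2$. The Hodge index theorem gives
$(15\beta)^2>2\beta\,H^3\cdot G$, which proves \eqref{hodge}.

As $H^3=225\ell$, we have $H^3\cdot G\ge225$, and so $\beta>2$.

Now take for $B$ a general member of a base point free system of class $p\gamma$.
Then $U_B=\pi^*B$, so $H^3\cdot G=225p\,(u^*\ell\cdot\pi^*\gamma)$ is a positive
multiple of $225p$. Since $\beta=p\gamma^3$, inequality \eqref{hodge} gives
$\gamma^3>2$. \qed

\para{Proof of Theorem \ref{main}.}
By \ref{numbers}, \ref{facts}(a), \ref{three} and \ref{four}, only the case
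$e=2$ is left. Let $\Gamma$ be a general curve of the family in Corollary
\ref{lines}.

The curves of this family through a general point sweep out at least a surface.
So the maximal rationally connected quotient of $F$ has dimension at most $1$,
and $\chi(\OO_F)\le1$.

By Kawamata--Viehweg vanishing, $\chi(K_F+t\gamma)=h^0(K_F+t\gamma)$ for
$t\ge1$. This is zero for $t=1,2$, since the divisor then has negative degree on
$\Gamma$. At $t=0$ the Euler characteristic is $-\chi(\OO_F)$. Hence
\[
\chi(K_F+t\gamma)=\tfrac16(t-1)(t-2)\bigl(\gamma^3t-3\chi(\OO_F)\bigr).
\]
By Proposition \ref{big},
\[
h^0(K_F+3\gamma)=\gamma^3-\chi(\OO_F)\ge2 .
\]
In particular $(K_F+3\gamma)\cdot\Gamma\ge0$. So this degree is zero and
$K_F\cdot\Gamma=-3$.

Take two independent sections of $K_F+3\gamma$. Neither vanishes at any point of
the general curve $\Gamma$, so their ratio is constant on $\Gamma$. Let $B$ be
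the component, containing $\Gamma$, of the closure of that level set. Since
$\Gamma$ is general, $B$ meets $F^\circ$ and is smooth along $\Gamma$, with
trivial normal bundle there.

On a resolution of $B$ we thus have $K_B\cdot\Gamma=-3$, and $\Gamma^2\ge1$ by
adjunction. The Hodge index theorem gives
\[
\gamma^2\cdot B\le\frac{(\gamma\cdot\Gamma)^2}{\Gamma^2}\le1 .
\]
This contradicts Proposition \ref{big}. \qed

\section{The classification revisited.}

\para{Corollary.}
\emph{The smooth Fano varieties of dimension at most $4$ with the Betti numbers of
a projective space are the following.}

\medskip
\begin{center}
\begin{tabular}{c|l}
dimension & varieties\\ \hline
1 & $\PP^1$\\
2 & $\PP^2$\\
3 & $\PP^3$, the quadric, $V_5$, $V_{22}$\\
4 & $\PP^4$
\end{tabular}
\end{center}
\medskip

The last row contains the theorem of \cite{GKMS} that $\PP^4$ is the only Fano
fourfold with a full exceptional collection of length $5$. In the language of
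\cite{Go}, it says that minimal Fano fourfolds have a single counting equation of
type D4, namely
\[
\bigl[D^4-5^5t^5(D+1)(D+2)(D+3)(D+4)\bigr]\Phi=0,\qquad D=t\frac{d}{dt}.
\]

\para{Corollary.}
\emph{A compact K\"ahler fourfold with the Betti numbers of $\PP^4$ is either
$\PP^4$ or has ample canonical class.}

\pf Since $b_2=1$, the fourfold is projective of Picard rank one. Its Todd genus
and signature equal $1$, so $c_1c_3-c_4=45$ as in \ref{numbers}. Thus
$c_1c_3=50$ and $c_1\neq0$. Hence one of $\pm K$ is ample, and Theorem \ref{main}
applies. \qed

\section{What next?}

\para{Wilson's fourfolds of general type.}
Our argument depends on rational curves. It says nothing about a fourfold with
the Betti numbers of $\PP^4$, ample canonical class and $K^4=225$. Its existence
remains open.

\para{Larger middle cohomology.}
The classification of all Fano fourfolds of Picard rank one and index one, asked
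for in \cite{Go}, also remains open. Lemmas \ref{mult} and \ref{diff} and the
count of deformations in \ref{surfaces} are available in that generality. What
is lost when $b_4>1$ is the divisibility of $H^2$ and the proportionality of
$\ch_2$ to $H^2$. The first case to consider is $b_4=2$.

\end{document}
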